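# A short Fourier proof of the limit theorems for the $Q_n$ scale and autocovariance estimators of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen found the limit laws of the Rousseeuw–Croux scale estimator and the Ma–Genton autocovariance estimator for Gaussian sequences with short or long memory. We derive all these laws from one expansion, valid for any standardized Gaussian vector whose mean squared correlation tends to zero. The expansion is proved by squaring the empirical characteristic function and taking second moments. No empirical process or $U$-process theory is used. The argument also weakens the hypotheses and covers the boundary exponent $D=1/2$.

## 1. The theorem

Let $N$ be a standard normal variable, with density $\phi$ and distribution function $\Phi$. Put
$$p(z)=(\phi*\phi)(z)=\frac{e^{-z^2/4}}{\sqrt{4\pi}},\qquad U(r)=\int_{-r}^r p(z)\,dz .$$
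Let $r_0=\sqrt2\,\Phi^{-1}(5/8)\approx0.45$, so that $U(r_0)=1/4$.

For a sequence $x$, define $Q_n(x)$ by requiring that $r_0Q_n(x)$ be the $k_n$-th smallest of the $n^2$ distances $|x_j-x_k|$, $1\le j,k\le n$, where $k_n=\lfloor n^2/4\rfloor$. This is the scale estimator of Rousseeuw and Croux [15]. Its influence function is
$$\mathrm{IF}(x)=\frac{1/4-\Phi(x+r_0)+\Phi(x-r_0)}{r_0\,p(r_0)} .$$

Let $(X_j)_{j\in\mathbb Z}$ be a centred stationary Gaussian sequence with autocovariance $\gamma(k)\to0$ and variance $\sigma^2>0$. Fix an integer $h\ge0$ and set
$$X^\pm_j=X_j\pm X_{j+h},\qquad \sigma_\pm^2=\operatorname{Var}X_j^\pm=2(\gamma(0)\pm\gamma(h)).$$
The Ma–Genton estimator [13] of $\gamma(h)=\frac14(\sigma_+^2-\sigma_-^2)$ is
$$\hat\gamma_Q(h)=\tfrac14\left[Q_{n-h}(X^+)^2-Q_{n-h}(X^-)^2\right].$$
Put
$$\psi_j=\tfrac12\left[\sigma_+^2\,\mathrm{IF}(X_j^+/\sigma_+)-\sigma_-^2\,\mathrm{IF}(X_j^-/\sigma_-)\right].$$
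If $h\ge1$ then $\sigma_\pm>0$, since otherwise $|\gamma(kh)|=\gamma(0)$ for all $k$. If $h=0$ then $X^-=0$, and terms involving $X^-$ are omitted throughout.

For $0<D<1/2$, let $f_u(x)=(u-x)_+^{-(D+1)/2}$ and let $\beta=\mathrm{Beta}(\frac{1-D}2,D)$. With $\mathbb B$ a standard Brownian motion, define the Wiener–Itô integrals
$$Z_1=\int_{\mathbb R}\Big[\int_0^1 f_u(x)\,du\Big]d\mathbb B(x),\qquad Z_2=\int_{\mathbb R^2}'\Big[\int_0^1 f_u(x)f_u(y)\,du\Big]d\mathbb B(x)\,d\mathbb B(y),$$
where the prime excludes the diagonal.

**Theorem 1.**

**(a)** *If $\sum_k\gamma(k)^2<\infty$, then*
$$\sqrt n\,(Q_n(X)-\sigma)\Rightarrow\mathcal N\Big(0,\ \sigma^2\sum_{k\in\mathbb Z}E[\mathrm{IF}(X_0/\sigma)\,\mathrm{IF}(X_k/\sigma)]\Big),$$
$$\sqrt n\,(\hat\gamma_Q(h)-\gamma(h))\Rightarrow\mathcal N\Big(0,\ \sum_{k\in\mathbb Z}E[\psi_0\psi_k]\Big).$$

**(b)** *If $\gamma(k)=k^{-D}L(k)$ for $k\geq 1$, with $0<D<1/2$ and $L$ slowly varying and eventually positive, then*
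$$\frac{\beta n^D}{L(n)}(Q_n(X)-\sigma)\Rightarrow\frac{Z_2-Z_1^2}{2\sigma},\qquad \frac{\beta n^D}{L(n)}(\hat\gamma_Q(h)-\gamma(h))\Rightarrow Z_2-Z_1^2 .$$

This contains all four limit theorems of [1], namely Theorems 2, 4, 6 and 8 of the arXiv version. Part (a) covers both summable covariances and long memory with $1/2<D<1$.

**The normalization in (b).** In [1] the first limit is printed as $\frac\sigma2(Z_2-Z_1^2)$. The second is printed as $\frac{\gamma(0)+\gamma(h)}2(Z_2-Z_1^2)$, with $L(n)$ replaced by
$$\tilde L(n)=n^D\operatorname{Cov}(X_0^+,X_n^+)\sim4L(n).$$
These formulas are equivalent to (b) once the slowly varying functions are taken from the standardized sequences, that is, once $L$ and $\tilde L$ are replaced by $L/\sigma^2$ and $\tilde L/\sigma_+^2$. This correction is necessary. Without it, multiplying $X$ by $\lambda$ would leave the normalized autocovariance error unchanged while multiplying its limit by $\lambda^2$.

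## 2. Previous work and what is new

The only proof of these limit laws that I know is the original one. It uses a different functional limit theorem in each of three regimes.

- For summable covariances, it uses the empirical process theorem of Csörgő and Mielniczuk [8].
- For $D>1/2$, it uses Theorem 1 of the companion paper [2]. That theorem rests on a Hoeffding decomposition and a uniform bound for the degenerate part, obtained by extending moment inequalities of Soulier.
- For $D<1/2$, it uses Theorem 2 of [2], a noncentral limit theorem for $U$-processes based on bivariate Hermite expansions.

Each regime then requires Hadamard differentiability and the functional delta method.

Other general methods do not directly give the result. Hsing and Wu [12] treat $U$-statistics with a fixed kernel. Wendler [19] treats $U$-quantiles under weak dependence. The continuous mapping method of Beutner and Zähle [5] requires a kernel of locally bounded variation in the plane, which $\mathbf 1\{|x-y|\le r\}$ is not.

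We replace the three functional limit theorems and the functional delta method by one statement.

**Theorem 2.** *For each $n$, let $Y=(Y_1,\dots,Y_n)$ be a Gaussian vector with standard normal coordinates, correlations $\rho_{jk}$ and sample mean $\bar Y$. Define $v>0$ by*
$$v^2=\frac1{n^2}\sum_{j,k=1}^n\rho_{jk}^2 .$$
*If $v\to0$, then*
$$Q_n(Y)=1+\frac1n\sum_{j=1}^n\mathrm{IF}(Y_j)-\frac{\bar Y^2}2+O_P(v^{3/2}).$$

No stationarity or regular variation is assumed, and the covariance matrix may be singular. To my knowledge, this expansion and its proof are new. They also improve on [1] in three ways.

- The central limit theorem needs only $\sum\gamma(k)^2<\infty$.
- The assumptions on three derivatives of $L$ in [1, Theorem 8] are removed.
- The omitted case $D=1/2$ is covered (Section 6).

The individual devices have precedents. Fourier representations of dependent $V$-statistics are used by Zhou [20] and by Shen, Han and Witten [16]; the latter also mollify discontinuous kernels. Smoothing a distribution function at the cost of a logarithm is familiar from Esseen's inequality [11, XVI.3]. Splitting off the lowest Hermite terms is Taqqu's reduction principle [17], applied to empirical processes by Dehling and Taqqu [9].

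## 3. Three classical facts

Apart from Fourier inversion and the basic theory of regular variation [6, Chapter 1], we quote three facts. All three concern ordinary partial sums, and Theorem 2 uses only the first.

Say that a square-integrable function of a standard normal vector has *rank at least $q$* if it is orthogonal to all polynomials of degree less than $q$. An even function with mean zero has rank at least 2.

**(F1) Variance bound.** *If $Y$ is a Gaussian vector with standard normal coordinates and $f:\mathbb R\to\mathbb C$ has rank at least $q$, then*
$$E\Big|\frac1n\sum_jf(Y_j)\Big|^2\le \frac{E|f(N)|^2}{n^2}\sum_{j,k}|\rho_{jk}|^q .$$
To see this, expand $f$ in the Hermite polynomials $H_l$ and use $E[H_l(Y_j)H_{l'}(Y_k)]=\mathbf 1\{l=l'\}\,l!\,\rho_{jk}^{\,l}$ [14, Proposition 2.2.1].

**(F2) Central limit theorem** (Breuer and Major [7]; vector form in Arcones [3, Theorem 4]). *Let $(\xi_j)$ be a stationary Gaussian sequence of standard normal vectors in $\mathbb R^d$ whose auto- and cross-covariances are square summable. If $f$ is real and has rank at least 2, then*
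$$n^{-1/2}\sum_{j=1}^nf(\xi_j)\Rightarrow\mathcal N\Big(0,\sum_{k\in\mathbb Z}E[f(\xi_0)f(\xi_k)]\Big).$$

**(F3) The first two sample moments under long memory** (Taqqu [17, 18], Dobrushin and Major [10]; joint form in Bai and Taqqu [4, Theorem 3.3 and Appendix A]). *Let $(Y_j)$ be a stationary Gaussian sequence with standard normal marginals. Suppose its correlation $\rho(k)$ is eventually positive and regularly varying with index $-D$, where $0<D<1/2$. Then*
$$\Big(\sqrt{\frac\beta{\rho(n)}}\;\bar Y,\ \ \frac\beta{\rho(n)}\cdot\frac1n\sum_{j=1}^n(Y_j^2-1)\Big)\Rightarrow(Z_1,Z_2).$$
The statement in [4] is normalized to unit variances. To recover the constants above, note that $\int f_uf_{u'}=\beta|u-u'|^{-D}$. With $c_q=q!\iint_{[0,1]^2}|u-u'|^{-qD}\,du\,du'$ for $q=1,2$, this gives $\operatorname{Var}Z_q=c_q\beta^q$, while $\operatorname{Var}\big(\frac1n\sum_j H_q(Y_j)\big)\sim c_q\rho(n)^q$.

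## 4. Proof of Theorem 2

Write $\hat f(t)=\int e^{itz}f(z)\,dz$, and put
$$g(t)=e^{-t^2/2},\qquad g_n(t)=\frac1n\sum_je^{itY_j}.$$
The empirical law of the $n^2$ differences $Y_j-Y_k$ has characteristic function $|g_n|^2$. We expand this function, invert the Fourier transform, and solve for the quantile. Note that $1/n\le v^2\le1$.

### Step 1. Square the characteristic function

The orthogonal projection of $x\mapsto e^{itx}$ onto the span of $1$ and $x$ in $L^2(\Phi)$ is $g(t)(1+itx)$. The residual has rank at least 2 and norm at most 1. So (F1) gives
$$g_n(t)=g(t)(1+it\bar Y)+R(t),\qquad E|R(t)|^2\le v^2\quad\text{for every }t .$$
Also $E\bar Y^2=n^{-2}\sum\rho_{jk}\le v$ by the Cauchy–Schwarz inequality. Taking the squared modulus, we get $|g_n|^2=g^2+A+B$, where
$$A=2g\operatorname{Re}R+t^2g^2\bar Y^2,\qquad B=2tg\bar Y\operatorname{Im}R+|R|^2 .$$
By Cauchy–Schwarz again,
$$E|A|\le(2g+t^2g^2)\,v,\qquad E|B|\le2|t|g\,v^{3/2}+v^2. \tag{1}$$

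We have $g^2=\hat p$. Since $\operatorname{Re}R=\frac1n\sum_j\cos(tY_j)-g$, we also have $A=\hat a$ with
$$a(z)=\frac1n\sum_j\big[\phi(z-Y_j)+\phi(z+Y_j)-2p(z)\big]-\bar Y^2p''(z).$$
Fourier inversion and (1) give
$$M:=\sup_z|a(z)|\le\frac1{2\pi}\int|A|=O_P(v).$$
Put $W(r)=\int_{-r}^ra$. This function vanishes at $0$ and is $2M$-Lipschitz. Using $\int_{-r}^rp''=-rp(r)$ and the definition of $\mathrm{IF}$, we find
$$W(r_0)=-2r_0p(r_0)\Big[\frac1n\sum_j\mathrm{IF}(Y_j)-\frac{\bar Y^2}2\Big]. \tag{2}$$

### Step 2. Smooth and invert

Let $\delta=v^2$. For $0\le r\le1$, let $K_r$ be the convolution of $\mathbf 1_{[-r,r]}$ with the uniform density on $[-\delta,\delta]$. Then
$$\mathbf 1\{|z|\le r-\delta\}\le K_r(z)\le\mathbf 1\{|z|\le r+\delta\}, \tag{3}$$
and Fourier inversion gives
$$K_r(z)=\int w_r(t)e^{itz}\,dt,\qquad w_r(t)=\frac{\sin(rt)\sin(\delta t)}{\pi\delta t^2}.$$
The functions $w_r$ have a common majorant:
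$$|w_r(t)|\le w(t):=\min\Big(1,\frac1{|t|},\frac1{\delta t^2}\Big),\qquad\int w=4+2\log\frac1\delta .$$
Hence, by (1),
$$E\int w|B|\le4v^{3/2}+v^2\Big(4+4\log\frac1v\Big)=O(v^{3/2}).$$

Now consider the smoothed proportion of distances below $r$. By Fubini's theorem,
$$V(r):=\frac1{n^2}\sum_{j,k}K_r(Y_j-Y_k)=\int w_r|g_n|^2=\int K_r\,(p+a)+\int w_rB .$$
By (3), $\int|K_r-\mathbf 1_{[-r,r]}|\le4\delta$. Also $|p+a|\le1+M$. Therefore
$$\sup_{0\le r\le1}|V(r)-U(r)-W(r)|\le4\delta(1+M)+\int w|B|=O_P(v^{3/2}). \tag{4}$$
The bound is uniform in $r$ because $w$ does not depend on $r$, so no tightness argument is needed.

### Step 3. Solve for the quantile

Let $\alpha_n=(k_n-\frac12)/n^2=\frac14+O(v^2)$. The function $V$ is continuous and $V(0)=0$. By (4), $V(1)\to U(1)>1/4$ in probability. So, with probability tending to one, the equation $V(s)=\alpha_n$ has a smallest solution $s\in[0,1]$. We work on this event.

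By (3), at most $k_n-1$ of the distances are $\le s-\delta$, and at least $k_n$ of them are $\le s+\delta$. Thus
$$|r_0Q_n(Y)-s|\le\delta=v^2. \tag{5}$$
Evaluating (4) at $s$ gives
$$U(s)-U(r_0)+W(s)=O_P(v^{3/2}).$$
Since $U'=2p\ge2p(1)>0$ on $[0,1]$ and $|W(s)|\le2M$, it follows that $s-r_0=O_P(v)$. Taylor's formula for $U$ and the Lipschitz bound for $W$ then give
$$U(s)-U(r_0)=2p(r_0)(s-r_0)+O_P(v^2),\qquad W(s)=W(r_0)+O_P(v^2).$$
Consequently
$$\frac s{r_0}=1-\frac{W(r_0)}{2r_0p(r_0)}+O_P(v^{3/2}).$$
Together with (2) and (5), this proves Theorem 2. ∎

## 5. Proof of Theorem 1

It suffices to prove the statements about $\hat\gamma_Q(h)$. Indeed $\hat\gamma_Q(0)=Q_n(X)^2$, and for $h=0$ we have $\psi_j=2\sigma^2\mathrm{IF}(X_j/\sigma)$. The statements about $Q_n(X)$ follow on dividing by $Q_n(X)+\sigma$, which then tends to $2\sigma$ in probability.

### The influence function

We have $\Phi(x+r_0)-\Phi(x-r_0)=\int_{-r_0}^{r_0}\phi(z-x)\,dz$. Integrating this in $x$ against $\phi$ gives $\int_{-r_0}^{r_0}p=1/4$. Integrating it against $H_2\phi=\phi''$, where $H_2(x)=x^2-1$, gives $\int_{-r_0}^{r_0}p''=-r_0p(r_0)$. Hence
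$$E\,\mathrm{IF}(N)=0,\qquad E[H_2(N)\,\mathrm{IF}(N)]=1.$$
Since $\mathrm{IF}$ is bounded and even, and $EH_2(N)^2=2$, it follows that
$$\mathrm{IF}\text{ has rank at least }2,\qquad 2\,\mathrm{IF}-H_2\text{ has rank at least }4. \tag{6}$$

### The expansion for stationary sequences

Let $T$ be a centred stationary Gaussian sequence with variance $\tau^2>0$ and autocovariance $\gamma_T(k)\to0$. Put
$$b_n(T)=\Big(\frac1n\sum_{|k|<n}\gamma_T(k)^2\Big)^{1/2}.$$
Theorem 2 applies to $Y=T/\tau$, with $v\le b_n(T)/\tau^2\to0$. By (F1) and (6), both random terms in its expansion are $O_P(v)$. Squaring the expansion therefore gives
$$Q_n(T)^2-\tau^2=\frac{2\tau^2}n\sum_{j=1}^n\mathrm{IF}(T_j/\tau)-\bar T_n^2+O_P\big(b_n(T)^{3/2}\big), \tag{7}$$
and in particular
$$Q_n(T)^2-\tau^2=O_P(b_n(T)). \tag{8}$$
We use these with sample size $m=n-h$. The sequences $X^\pm$ have autocovariances
$$\gamma_\pm(k)=2\gamma(k)\pm\big[\gamma(k+h)+\gamma(k-h)\big].$$

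### Part (a)

For $T=X^\pm$, the sequence $\gamma_T$ is square summable, so the remainder in (7) is $O_P(m^{-3/4})$. For any fixed $k_0$, the Cauchy–Schwarz inequality gives
$$\sqrt m\,E\bar T_m^2\le\frac1{\sqrt m}\sum_{|k|<m}|\gamma_T(k)|\le\frac1{\sqrt m}\sum_{|k|\le k_0}|\gamma_T(k)|+\Big(2\sum_{|k|>k_0}\gamma_T(k)^2\Big)^{1/2}.$$
Letting $m\to\infty$ and then $k_0\to\infty$ shows that $\bar T_m^2=o_P(m^{-1/2})$. Subtracting the two instances of (7) and dividing by 4 yields
$$\hat\gamma_Q(h)-\gamma(h)=\frac1m\sum_{j=1}^m\psi_j+o_P(m^{-1/2}).$$

The vector $\xi_j=(X_j^+/\sigma_+,X_j^-/\sigma_-)$ is standard normal, because $\operatorname{Cov}(X_j^+,X_j^-)=0$. The auto- and cross-covariances of $(\xi_j)$ are linear combinations of $\gamma(k)$ and $\gamma(k\pm h)$, so they are square summable. Finally, $\psi_j$ is a bounded, even, centred function of $\xi_j$. Thus (F2) proves (a).

### Part (b)

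Write $b_m=b_m(X)$. Regular variation gives $\gamma(k\pm h)\sim\gamma(k)$, so
$$\gamma_+(k)\sim4\gamma(k),\qquad\gamma_-(k)=o(\gamma(k)).$$
Since $\sum\gamma(k)^2=\infty$, we get $b_m(X^-)=o(b_m)$. By (8), the $X^-$ term contributes only $o_P(b_m)$ to $\hat\gamma_Q(h)-\gamma(h)$.

Now take $T=X^+/2$, so that $\tau^2=\sigma_+^2/4$, $\gamma_T\sim\gamma$ and $b_m(T)\sim b_m$. By (F1) and (6), for a constant $C$,
$$E\Big|\frac1m\sum_{j=1}^m(2\,\mathrm{IF}-H_2)(T_j/\tau)\Big|^2\le\frac Cm\sum_{|k|<m}\gamma_T(k)^4=o(b_m^2).$$
So we may replace $2\,\mathrm{IF}$ by $H_2$ in (7). This gives
$$\hat\gamma_Q(h)-\gamma(h)=\frac1m\sum_{j=1}^m(T_j^2-\tau^2)-\bar T_m^2+o_P(b_m). \tag{9}$$

By Karamata's theorem, $b_m^2\sim2\gamma(m)^2/(1-2D)$. Multiply (9) by $\beta/\gamma(m)$ and apply (F3) to $T/\tau$, whose correlation is asymptotic to $\gamma(k)/\tau^2$. The right side converges in law to $Z_2-Z_1^2$. Since $\gamma(m)\sim n^{-D}L(n)$, this proves (b). ∎

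## 6. Two further consequences

### The boundary exponent

Let $\gamma(k)=k^{-1/2}L(k)$, with $L$ slowly varying and eventually positive. If $\sum\gamma(k)^2<\infty$, Theorem 1(a) applies. The remaining case is as follows.

**Proposition 3.** *If $\gamma(k)=k^{-1/2}L(k)$ and $\sum\gamma(k)^2=\infty$, then, with $b_n=b_n(X)$,*
$$\frac{\hat\gamma_Q(h)-\gamma(h)}{b_n}\Rightarrow\mathcal N(0,2),\qquad\frac{Q_n(X)-\sigma}{b_n}\Rightarrow\mathcal N\Big(0,\frac1{2\sigma^2}\Big).$$

*Proof.* The derivation of (9) used only regular variation, $\gamma(k)\to0$ and $\sum\gamma(k)^2=\infty$, so (9) still holds. The boundary case of Karamata's theorem [6, Proposition 1.5.9a] gives $L(m)^2=o\big(\sum_{1\le k<m}L(k)^2/k\big)$, that is, $\gamma(m)=o(b_m)$. Hence
$$\Lambda:=\sum_{|k|<m}|\gamma_T(k)|=O(m\gamma(m))=o(mb_m),$$
and $E\bar T_m^2\le\Lambda/m=o(b_m)$.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of the covariance matrix of $(T_1,\dots,T_m)$. Then $\sum_j(T_j^2-\tau^2)$ has the law of $\sum_j\lambda_j(N_j^2-1)$, with independent standard normal $N_j$. We have $\max_j\lambda_j\le\Lambda=o(mb_m)$, while
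$$\sum_j\lambda_j^2=\sum_{|k|<m}(m-|k|)\gamma_T(k)^2=m^2b_m(T)^2-O(m^2\gamma(m)^2)\sim m^2b_m^2 .$$
Lyapunov's central limit theorem and $b_m\sim b_n$ give the first limit. The second follows from the case $h=0$, as before. ∎

### Agreement with the sample covariance

Let $\hat\gamma(h)$ be the ordinary sample covariance of the pairs $(X_j,X_{j+h})$, $1\le j\le m$, with divisor $m$. It equals the sample variance of $X^+/2$ minus that of $X^-/2$. By (F1), the latter is $\sigma_-^2/4+O_P(b_m(X^-))$.

Therefore, under the hypotheses of Theorem 1(b) or Proposition 3, $\hat\gamma(h)$ also satisfies (9), and
$$\hat\gamma_Q(h)-\hat\gamma(h)=o_P(b_n).$$
The robust and classical estimators thus agree in probability at the scale of their fluctuations. This explains the absence of efficiency loss for $D<1/2$ found in [1].
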